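\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\KPL}{\mathbf{KP}(\mathcal P)+V{=}L}
\newcommand{\REM}{\mathbf{REM}}
\newcommand{\RDC}{\mathbf{RDC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\Har}{\mathbf{Har}}
\newcommand{\DP}{\Delta_0^{\mathcal P}}
\newcommand{\SP}{\Sigma^{\mathcal P}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\prf}{\noindent{\bf Proof: }}
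\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Constructive Zermelo-Fraenkel set theory and intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limited principle of omniscience leaves the strength of constructive Zermelo-Fraenkel set theory, $\CZF$, unchanged, whereas excluded middle turns $\CZF$ into $\ZF$. We determine how much classical propositional logic is needed for the latter effect. For every intermediate logic $\Lambda$, the theory $\CZF+\Lambda$ has the strength of $\ZF$ if $\Lambda$ has finite depth. Otherwise it is no stronger than Power Kripke-Platek set theory, $\KPP$, with $V=L$, and $\ZF$ proves its consistency. For schemes that can be written without disjunction we give a complete classification. Exactly four strengths occur: those of $\CZF$, $\KPP$, $\KPL$ and $\ZF$. Weak excluded middle yields the second and Dummett's linearity scheme the third.
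\\[1ex]
Keywords: Constructive set theory, intermediate logics, G\"odel-Dummett logic, Power Kripke-Platek set theory, proof-theoretic strength\\
MSC: 03F50; 03F25; 03E70; 03B55
\end{abstract}

\section{Introduction}
Aczel's constructive set theory $\CZF$ \cite{aczel,AR} has the strength of the classical theory of bar induction, a small fragment of second order arithmetic. Read with classical logic, its axioms are those of $\ZF$. The whole distance between these theories is therefore due to logic, and one would like to know which logical principles account for it.

Rathjen \cite{lpo} showed that the limited principle of omniscience, $\LPO$, accounts for none of it, even together with relativized dependent choice, $\RDC$. Excluded middle for bounded formulae, on the other hand, implies Powerset, and $\CZF$ with Powerset has the strength of Power Kripke-Platek set theory, $\KPP$ \cite{pow}. These principles restrict the formulae to which excluded middle applies. The other traditional way of weakening excluded middle is to replace it by a weaker propositional law, asserted for all formulae. No such law beyond intuitionistic logic is provable in $\CZF$ \cite{passmann}. Over intuitionistic $\ZF$ they all have the same strength, by Friedman's theorem \cite{friedman73}. Over $\CZF$ their strength does not seem to have been determined, and that is our task here.

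We first fix the principles concerned.

\begin{definition}{\em
An {\em intermediate logic} is a consistent set of propositional formulae that contains intuitionistic logic, $\IPC$, and is closed under substitution and modus ponens. The logic of weak excluded middle and G\"odel-Dummett logic are
$$\KC=\IPC+(\neg p\vee\neg\neg p),\qquad \LC=\IPC+((p\to q)\vee(q\to p)).$$
We have $\KC\subseteq\LC$. The logics not contained in $\LC$ are exactly those of finite depth (Lemma \ref{hosoi}). $\CZF+\Lambda$ is $\CZF$ with all instances of formulae of $\Lambda$ by set-theoretic formulae, parameters allowed. $\REM$ is excluded middle for bounded formulae; it implies $\LPO$. $\AC$ is the axiom of choice. $\RDC$ says that if $\varphi(a)$ and $\forall x[\varphi(x)\to\exists y(\varphi(y)\wedge\psi(x,y))]$, then there is a function $f$ on $\omega$ with $f(0)=a$ and $\forall n\in\omega\,[\varphi(f(n))\wedge\psi(f(n),f(n+1))]$.
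}\end{definition}

\begin{theorem}\label{main}
Let $\Lambda$ be an intermediate logic, and let $T$ be $\CZF+\Lambda$ together with any selection from $\LPO$, $\REM$, $\RDC$ and $\AC$.
\begin{itemize}
\item[(i)] If $\Lambda\not\subseteq\LC$, then $T$ and $\ZF$ have the same $\Pi^0_2$ theorems.
\item[(ii)] If $\Lambda\subseteq\LC$, then every arithmetical theorem of $T$ is provable in $\KPL$. If, moreover, $\Lambda$ contains a disjunction-free formula outside $\KC$, then the two theories have the same $\Pi^0_2$ theorems.
\item[(iii)] If $\Lambda\subseteq\KC$, then every arithmetical theorem of $T$ is provable in $\KPP$. If, moreover, $\Lambda$ contains a disjunction-free formula outside $\IPC$, then the two theories are equiconsistent.
\end{itemize}
\end{theorem}

All the reductions are effective. Since $\ZF$ proves that $\KPL$ is consistent, there is a gap: no intermediate logic produces a strength strictly between that of $\KPL$ and that of $\ZF$. Adding the theorem of \cite{lpo} as the first line, we also obtain the following classification.

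\begin{corollary}
Let $\varphi$ be a disjunction-free classical tautology. Then $\CZF$ with the scheme $\varphi$, with or without $\LPO+\RDC$, is equiconsistent with
$$\begin{array}{ll}
\CZF&\mbox{if }\varphi\in\IPC,\\
\KPP&\mbox{if }\varphi\in\KC\setminus\IPC,\\
\KPL\qquad&\mbox{if }\varphi\in\LC\setminus\KC,\\
\ZF&\mbox{if }\varphi\notin\LC.
\end{array}$$
\end{corollary}

The four strengths are distinct; that $V=L$ strengthens $\KPP$ is due to Mathias \cite{mathias} (see also \cite{ac}). As a scheme, $A\vee B$ is equivalent to $(A\to r)\to((B\to r)\to r)$ with $r$ a new variable. Hence $\KC$ belongs to the second line and $\LC$ to the third.

The lower bounds occupy Sections 2--5. The main construction, in Sections 6 and 7, is a model of Dummett's scheme and Strong Collection built inside $\KPL$ by repeatedly thinning a large tree. Section 8 treats weak excluded middle by realizability.

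\section{The theory $\KPP$}
A formula is $\DP$ if all its quantifiers have the form $\forall x\in a$, $\exists x\in a$, $\forall x\subseteq a$ or $\exists x\subseteq a$. The classical theory $\KPP$ has Extensionality, Pairing, Union, Infinity, Powerset, $\DP$-Separation, $\DP$-Collection, and Set Induction for all formulae. It permits $\SP$-recursion, so each $V_\alpha$ exists. With $V=L$, every set has a cardinality and every cardinal has a successor.

\begin{theorem}[Rathjen \cite{ac}]\label{choice}
$\KPP+\AC$ is conservative over $\KPP$ for $\Pi^1_4$ sentences.
\end{theorem}

We regard arithmetical formulae as bounded formulae in the parameter $(\omega,+,\cdot)$. From \cite{AR} we use the following facts. Over the other axioms of $\CZF$, Subset Collection follows from Powerset and is equivalent to {\em Fullness}: for all sets $Z,W$ there is a set $F$ of total relations from $Z$ to $W$ such that every total relation from $Z$ to $W$ includes a member of $F$. The theory $\CZF+\REM$ proves Powerset.

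\begin{lemma}\label{split}
$\CZF+\REM$ proves the following for all formulae $\varphi,\psi$. If $\forall x\in a\,(\varphi(x)\vee\psi(x))$, then there is $b\subseteq a$ such that $\varphi$ holds on $b$ and $\psi$ holds on $a\setminus b$. In particular, if $x$ is not free in $\varphi$,
\begin{equation}\label{cd}
\forall x\in a\,(\varphi\vee\psi(x))\to\varphi\vee\forall x\in a\,\psi(x).
\end{equation}
\end{lemma}
\prf Strong Collection gives a total relation $R\subseteq a\times2$ such that $(x,0)\in R$ implies $\varphi(x)$ and $(x,1)\in R$ implies $\psi(x)$. Let $b=\{x\in a\mid (x,0)\in R\}$. For (\ref{cd}), decide whether $b$ is inhabited. \qed

It follows, by induction on formulae, that $\CZF+\REM$ proves excluded middle and Separation for $\DP$ formulae. Let $\Har$ be Hartogs' statement that for each set $a$ some ordinal does not inject into $a$.

\begin{lemma}\label{classical}
Every arithmetical theorem of $\KPP$ is provable in $\CZF+\REM$. Every arithmetical theorem of $\KPL$ is provable in $\CZF+\REM+\Har$.
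\end{lemma}
\prf First, $\KPP+\Har$ proves that $L$ satisfies $\KPL$. Indeed, the least ordinal $h(\alpha)$ not injecting into $\alpha$ is a $\SP$ function of $\alpha$. By condensation, all constructible subsets of $L_\alpha$ lie in $L_{h(\alpha)}$ for infinite $\alpha$. So $L$ has a powerset operation which is $\SP$-definable in $V$, and the usual verification of Separation and Collection in $L$ extends to $\DP$ formulae.

Now fix a proof in $\KPP$ or $\KPP+\Har$. We use the forcing method of Coquand-Hofmann \cite{CH} and Avigad \cite{avigad}. Treat $\DP$ formulae as atoms, with their defining equivalences as axioms, and write other formulae using only $\wedge,\to,\forall$. Let $\theta_1,\dots,\theta_k$ be the formulae to which the proof applies Collection, and for any set $e$ put
$$U(e):\Leftrightarrow\bigvee_{i\le k}\exists\vec x\,\exists y\,[(i,\vec x)\in e\wedge\theta_i(\vec x,y)].$$
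For an atom $\theta$, including $\bot$, let $e\Vdash\theta$ mean $\theta\vee U(e)$. Let $\Vdash$ commute with $\wedge$ and $\forall$, and let $e\Vdash\varphi\to\psi$ mean $\forall e'\supseteq e\,(e'\Vdash\varphi\to e'\Vdash\psi)$.

Intuitionistic logic is forced, and $U(e)$ implies that $e$ forces everything. As atoms are decidable, a quantifier-free formula is forced by $e$ iff it is true or $U(e)$ holds. Thus stability of atoms, and with it classical logic, is forced. So is every true sentence $\forall\vec x\,\exists y\,\theta$ with $\theta$ quantifier-free. This covers all the axioms, including $\Har$ when it is assumed, except Set Induction and Collection. Set Induction for $\varphi(x)$ follows from Set Induction for $e\Vdash\varphi(x)$.

Suppose $e\Vdash\forall x\in a\,\neg\forall y\,\neg\theta_i(x,\vec p,y)$. For $x\in a$, the set $e'=e\cup\{(i,x,\vec p\,)\}$ forces $\forall y\,\neg\theta_i(x,\vec p,y)$. Hence $U(e')$, that is, $U(e)\vee\exists y\,\theta_i(x,\vec p,y)$. By (\ref{cd}) and Strong Collection, either $U(e)$ holds or some set bounds the witnesses $y$. In both cases $e$ forces the conclusion of Collection.

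Finally $U(\emptyset)$ is false, so an arithmetical sentence forced by $\emptyset$ is true. \qed

\section{Schemes of depth and branching}
\begin{definition}{\em
Let $\bd_0(B)=\ex_0(B)=\br_0(B)=B$ and
\begin{eqnarray*}
\bd_{d+1}(B)&=&p\vee(p\to\bd_d(B)),\\
\ex_{d+1}(B)&=&(p\to\ex_d(B))\vee((p\to B)\to\ex_d(B)),\\
\br_{d+1}(B)&=&(p\to\br_d(B\vee q))\vee(q\to\br_d(B\vee p)).
\end{eqnarray*}
Here $p,q$ are new variables, and the two recursive occurrences in a line introduce disjoint sets of new variables. If $B$ is a set-theoretic formula, then in {\em the scheme} $\bd_d(B)$ or $\ex_d(B)$ the formula $B$ and its parameters are held fixed.
}\end{definition}

A logic has {\em finite depth} if it contains some $\bd_d(\bot)$.

\begin{lemma}[Hosoi \cite{hosoi}; see also \cite{CZ}]\label{hosoi}
An intermediate logic has finite depth iff it is not contained in $\LC$.
\end{lemma}

\begin{lemma}\label{prop}
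Let $\varphi$ be disjunction-free.
\begin{itemize}
\item[(i)] If $\varphi\notin\IPC$, then $\IPC+\varphi$ contains $\ex_d(\bot)$ for some $d$.
\item[(ii)] If $\varphi\notin\KC$, then $\IPC+\varphi$ contains $\br_d(r)$ and $\ex_d(r)$ for some $d$, where $r$ is a variable.
\end{itemize}
\end{lemma}
\prf The logic $\IPC+\varphi$ has the finite model property \cite{mckay}. If a finite poset validates $\varphi$, then so does every subposet containing all its maximal points \cite{CZ}.

(i): $\varphi$ fails on a finite tree $G$, which embeds as a poset into the full binary tree of some height $d$. Suppose a finite poset $F$ validates $\varphi$ and refutes $\ex_d(\bot)$. By induction on $d$, $F$ contains a copy of that binary tree in which incomparable points have no common upper bound in $F$. So we may assume that $G\subseteq F$ has this property and, passing to a cone, that $G$ and $F$ have the same root. Let $M$ be the set of maximal points of $F$. The points of $G$ below a given $m\in M$ form a chain; send $m$ to a leaf of $G$ above this chain. With the identity on $G$, this is a p-morphism from $G\cup M$ onto $G$. Hence $G$ validates $\varphi$, a contradiction.

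(ii): $\KC$ is complete for finite rooted posets with a greatest point. By unravelling, $\varphi$ fails on a poset $G^\top$ consisting of a finite tree $G$ with a top added. A finite poset $F$ refuting $\br_d(r)$ contains the full binary tree of height $d$ as a subposet: inductively, $p$ holds and $q$ fails throughout one subtree, and conversely throughout the other. For large $d$ it thus contains a copy of $G$ made of non-maximal points. With $M$ as before, collapsing $M$ to a point is a p-morphism from $G\cup M$ onto $G^\top$. So $F$ refutes $\varphi$.

To obtain $\ex_d(r)$, substitute $p\to r$ for $q$ at each stage of $\br_d(r)$. Under the hypothesis $p$, the formula $r\vee q$ is then equivalent to $r$, and so is $r\vee p$ under the hypothesis $q$. \qed

\section{Interpreting restricted excluded middle}
We work in $\CZF$. Fix a bounded formula $P$, possibly with parameters, which will serve as falsity. Write ${\sim}\varphi$ for $\varphi\to P$ and $j\varphi$ for ${\sim}{\sim}\varphi$. With $\mathrm{inh}(u)$ saying that $u$ is inhabited, put
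$$J\varphi:\Leftrightarrow\exists u\,[j\,\mathrm{inh}(u)\wedge(\mathrm{inh}(u)\to\varphi)].$$
Define by $\in$-recursion, with subsets of $1$ as truth values,
$$a\approx b\;\Leftrightarrow\;\forall x\in a\;j\,\exists y\in b\,(x\approx y)\;\wedge\;\forall y\in b\;j\,\exists x\in a\,(x\approx y),$$
and let $a\eps b$ mean $j\,\exists y\in b\,(a\approx y)$. Call a formula {\em small} if it is bounded in the language with $\approx$. Separation holds for small formulae.

The translation $\varphi^*$ replaces $\bot,=,\in$ by $P,\approx,\eps$ and puts $J$ in front of each disjunction and existential quantifier. It is an instance of Gambino's Heyting-valued interpretation, and the next lemma is essentially in \cite{gambino}.

\begin{lemma}\label{star}
The translation validates intuitionistic logic, $\REM$, and the axioms of $\CZF$ other than Subset Collection. For $\Sigma^0_1$ formulae $\sigma$ and $n\in\omega$ we have $\sigma(n)^*\leftrightarrow j\sigma(n)$.
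\end{lemma}
\prf We have $\varphi\to J\varphi$, $P\to J\varphi$ and $J(\varphi\to\psi)\to(J\varphi\to J\psi)$. Also $JJ\varphi\to J\varphi$: apply Strong Collection over the outer witness $u$ and take the union of the inner witnesses. Hence logic is validated. For small $\theta$ we have $J\theta\leftrightarrow j\theta$. Set Induction shows that $\approx$ is an equivalence relation, and the equality axioms and Extensionality follow. Moreover
$$(\forall x\in a\,\varphi)^*\leftrightarrow\forall x\in a\,\varphi^*,\qquad(\exists x\in a\,\varphi)^*\leftrightarrow J\,\exists x\in a\,\varphi^*.$$
So Set Induction is validated, and bounded formulae become small and $j$-stable. This gives $\REM$ and Bounded Separation. Pairs, unions and $\omega$ witness their own axioms.

For Strong Collection, suppose $\forall x\in a\,J\exists y\,\varphi^*(x,y)$. For each $x\in a$, Strong Collection over the witness $u$ gives a set $v$ with $j\,\mathrm{inh}(v)$ and $\forall y\in v\,\varphi^*(x,y)$. Collect such sets $v$ and take their union.

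For $k,l\in\omega$ we have $k\approx l$ iff $k=l\vee P$. Thus $(\omega,+,\cdot)$ keeps its role, and the last assertion follows by induction on formulae. \qed

To obtain Powerset, we read $\ex_d(P)$ as a way of guessing a subset with a bounded number of mistakes, much as in Littlestone's analysis of mistake trees \cite{littlestone}. Fullness provides a set containing enough guessing strategies.

\begin{lemma}\label{power}
If the scheme $\ex_d(P)$ holds for small formulae, then the translation validates Powerset, and hence $\CZF+\REM$.
\end{lemma}
\prf Fix $a$ and let $Y$ be the set of finite sequences from $a$. A {\em pattern} for $y\in Y$ is a binary sequence $\pi$ of the same length. Given a set $b$, let $[y:\pi]$ say that $y_k\eps b$ whenever $\pi_k=1$, and ${\sim}(y_k\eps b)$ whenever $\pi_k=0$. This formula is $j$-stable. Two distinct patterns together imply $P$, and $j\,\exists\pi\,[y:\pi]$ holds. Define small formulae, depending on $b$, by $\beta_0:\Leftrightarrow P$ and
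$$\beta_{k+1}(y,\vec z\,):\Leftrightarrow\exists\pi\,\forall\pi'\ne\pi\,([y:\pi']\to\beta_k(\vec z\,)),$$
where $\pi,\pi'$ range over patterns for $y$.

We first show that $\beta_d$ holds on $Y^d$. Let $M_k(z_1,\dots,z_k)$ assert all those instances of $\ex_k(P)$ in which the variables of the $i$-th stage from the outside are replaced by formulae $[z_i:\pi]$. Since $M_d$ holds, it suffices to prove $M_k\to\beta_k$. Disjunction distributes over universal quantification on finite sets, so $M_{k+1}(y,\vec z\,)$ gives, for each $\pi$,
$$([y:\pi]\to M_k(\vec z\,))\vee({\sim}[y:\pi]\to M_k(\vec z\,)).$$
If the second alternative holds for some $\pi$, that $\pi$ witnesses $\beta_{k+1}(y,\vec z\,)$. If the first holds for all $\pi$, any $\pi$ does.

Call $Z\subseteq Y^0$ {\em large} if $j\,\mathrm{inh}(Z)$. Call $Z\subseteq Y^{k+1}$ large if
$$\forall y'\in Y\;j\,\exists y\in Y\,(\mbox{all terms of $y'$ occur in $y$, and $Z_y$ is large}),$$
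where $Z_y=\{\vec z\mid(y,\vec z\,)\in Z\}$. Each $Y^k$ is large. If $Z\cup Z'$ is large, then $j(Z\mbox{ is large}\vee Z'\mbox{ is large})$. Classically this follows by induction on $k$, by concatenating counterexamples $y'$ for $Z$ and $Z'$, and we take the negative translation of that argument with $P$ for $\bot$. The same then holds for finite unions.

\smallskip\noindent{\em Claim.} For every $Z\subseteq Y^k$ there is a set $C$ of subsets of $a$ such that, for every $b$ with $(b\subseteq a)^*$, if $Z$ is large and $\beta_k$ holds on $Z$, then $b\eps C$.

\smallskip For $k=0$ the hypotheses imply $P$, so $C=\emptyset$ will do. Let $Z\subseteq Y^{k+1}$, and let $F$ be given by Fullness for $Z$ and $2^{<\omega}$. For $R\in F$ put $Z^R_{y,\pi}=\{\vec z\mid((y,\vec z\,),\pi)\in R\}$ and
$$b_R=\{y_i\mid y\in Y,\ \pi\mbox{ is a pattern for }y,\ Z^R_{y,\pi}\mbox{ is large},\ \pi_i=1\}.$$
These sets do not depend on $b$. By the induction hypothesis and Strong Collection, there is a set $C$ of subsets of $a$ which satisfies the claim for every $Z^R_{y,\pi}$ and contains every $b_R$.

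Let $b$ satisfy the hypotheses. Choose $R\in F$ which relates $(y,\vec z\,)$ only to patterns witnessing $\beta_{k+1}(y,\vec z\,)$. As $b\eps C$ is $j$-stable, we may assume ${\sim}(b\eps C)$. Suppose $Z^R_{y,\pi}$ is large. For $\pi'\neq\pi$, the formula $[y:\pi']$ implies that $\beta_k$ holds on $Z^R_{y,\pi}$, hence $b\eps C$, hence $P$. Therefore $[y:\pi]$ holds. In particular, $x\eps b$ for every $x\in b_R$.

Conversely, let $x\in a$ and $x\eps b$. Arguing under $j$, we find $y$ containing $x$ with $Z_y$ large, and then $\pi$ with $Z^R_{y,\pi}$ large. Since $[y:\pi]$ holds, either $x\in b_R$ or $P$. So $x\eps b_R$. Thus $b\approx b_R$ and $b\eps C$, which proves the claim.

For $Z=Y^d$, the claim gives a powerset of $a$ in the sense of the translation. \qed

\section{Lower bounds}
The scheme $\br_d$ yields a set-theoretic form of bar induction.

\begin{lemma}\label{TI}
$\CZF+\REM$ with the scheme $\br_d(r)$ proves transfinite induction, for all formulae, along every well-ordered set. Consequently it proves $\Har$.
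\end{lemma}
\prf Let $X$ be the well-ordering with a greatest element $\infty$ adjoined. For $Y\subseteq X$, let $Y^+$ be the least strict upper bound of $Y$ if $\infty\notin Y$, and $\infty$ otherwise. Call a formula $E(x)$ {\em closed} if $\forall y\in Y\,E(y)$ implies $E(Y^+)$ for all $Y\subseteq X$. If $\varphi$ is progressive, then $\forall y<x\,\varphi(y)$ is closed. So it suffices to prove $E(\infty)$ for closed $E$.

For $f\in X^X$ let $\widehat E(f)$ be $\forall x\in X\,(E(x)\to E(f(x)))$. We first derive $E(\infty)$ from
\begin{equation}\label{lin}
\forall x\in X\,\forall f\in X^X\,[(E(x)\to\widehat E(f))\vee(\widehat E(f)\to E(x))].
\end{equation}
By Lemma \ref{split} there is a set $R$ of pairs $(x,f)$ such that the first alternative holds on $R$ and the second off $R$. Define
$$g(x)=\{f(x)\mid(x,f)\in R\}^+.$$
If $E(x)$, then all members of this set satisfy $E$, and so does $g(x)$. Thus $\widehat E(g)$. If $g(x)\neq\infty$, then $(x,g)\notin R$, and therefore $E(x)$. So we are done if $g$ omits the value $\infty$. Otherwise let $x_0$ be least with $g(x_0)=\infty$. Then $E$ holds below $x_0$, hence at $x_0$, hence at $g(x_0)=\infty$.

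For any formula $B$, the formula $E_B(x):\Leftrightarrow E(x)\vee B$ is closed by (\ref{cd}). Let $\Theta_0(B)$ be $B$, and let $\Theta_{k+1}(B)$ be
$$\forall x\in X\,\forall f\in X^X\,[(p\to\Theta_k(B\vee q))\vee(q\to\Theta_k(B\vee p))],$$
where $p$ is $E_B(x)$ and $q$ is $\widehat{E_B}(f)$. Using (\ref{cd}) to move these quantifiers to the front, we see that the scheme implies $\Theta_d(B)$.

We show by induction on $k$, for all $B$, that $\Theta_k(B)$ and $E(\infty)\to B$ imply $B$. In the induction step, $B$ implies both $p$ and $q$. Hence the induction hypothesis turns $\Theta_{k+1}(B)$ into (\ref{lin}) for $E_B$. This gives $E_B(\infty)$, and so $B$. Taking $B$ to be $E(\infty)$ proves transfinite induction.

By transfinite induction and Replacement, every well-ordering is isomorphic to a unique ordinal. The order types of the well-orderings of subsets of $a$ then form an ordinal which does not inject into $a$. \qed

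\begin{theorem}\label{lower}
Let $\varphi$ be disjunction-free. If $\varphi\notin\IPC$, then the consistency of $\CZF+\varphi$ implies that of $\KPP$. If $\varphi\notin\KC$, then $\CZF+\varphi$ proves all $\Pi^0_2$ theorems of $\KPL$.
\end{theorem}
\prf The first assertion follows from Lemmas \ref{prop}(i), \ref{power} and \ref{classical}, with $P=\bot$.

For the second, let $\KPL$ prove $\forall n\,\sigma(n)$, where $\sigma$ is $\Sigma^0_1$. Take $d$ from Lemma \ref{prop}(ii). Arguing in $\CZF+\varphi$, fix $n$ and let $P$ be $\sigma(n)$. By Lemma \ref{power}, the translation validates $\CZF+\REM$. It also validates the scheme $\br_d(r)$: no disjunction of that formula lies in an antecedent, so inserting $J$ only weakens it. By Lemmas \ref{TI} and \ref{classical} we obtain $\sigma(n)^*$. This is $j\sigma(n)$, which implies $\sigma(n)$. \qed

\begin{theorem}\label{depth}
For every $d$, $\CZF$ with the scheme $\bd_d(\bot)$ proves all $\Pi^0_2$ theorems of $\ZF$.
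\end{theorem}
\prf Let $\ZF\vdash\forall n\,\sigma(n)$, where $\sigma$ is $\Sigma^0_1$, and regard $n$ as a parameter. Note that $\bd_{d+1}(B)$ has the form $\bd_d(p\vee(p\to B))$.

We first show by induction on $d$ that, for every formula $B$, the theory $\CZF+\REM$ with the scheme $\bd_d(B)$ proves $\sigma(n)\vee B$. The case $d=0$ is trivial. For $d+1$ we may assume $\neg\sigma(n)$, by $\REM$. The induction hypothesis then gives $\varphi\vee(\varphi\to B)$ for every $\varphi$. Consider Friedman's translation \cite{friedman78}, which replaces each atomic formula $\theta$, including $\bot$, by $\theta\vee B$. By $\REM$, it turns every bounded $\theta$ into an equivalent of $\theta\vee B$. It therefore validates Extensionality, Pairing, Union, Infinity, Powerset and Bounded Separation. Translated instances of Set Induction and Strong Collection follow from instances of the same schemes. Excluded middle is validated as well. So the translation interprets $\ZF$, and $\sigma(n)\vee B$ follows.

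Next we show by induction on $d$ that, for every bounded $P$, the theory $\CZF+(\sigma(n)\to P)$ with the scheme $\bd_d(P)$ proves $P$. Again $d=0$ is trivial. For $d+1$, the induction hypothesis gives $\theta\vee(\theta\to P)$ for all bounded $\theta$, and hence for all small $\theta$. So $\ex_1(P)$ holds for small formulae, and $*$ validates $\CZF+\REM$. It also validates the scheme $\bd_{d+1}(\bot)$, since we have $\bd_{d+1}(P)$ and no disjunction lies in an antecedent. The first part, with $B=\bot$, yields $j\sigma(n)$, and hence $P$.

Finally take $P$ to be $\sigma(n)$, and observe that $\bd_d(\bot)$ implies $\bd_d(P)$. \qed

\section{Ranked trees in $\KPL$}
In this section and the next we work in $\KPL$. We aim at a linear Kripke-style model whose domains are ranks $V_\ell$. A node should be pictured as an interval of time, which can be subdivided into a long sequence of shorter intervals. A sentence whose parameters exist at the start of an interval will have a constant truth value during it. Witnesses found in one subinterval can then be collected in the next.

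Constancy is arranged for one level of logical complexity at a time. To leave room for the later levels, each node carries many alternative subdivisions, and a rank measures how much room is left. This use of ranks is akin to the large intervals of Avigad and Sommer \cite{AS} and to the partition arguments for well-founded trees of Komj\'ath and Shelah \cite{KS}.

\begin{definition}{\em
Let $A_0=\omega$. Let $A_{n+1}$ be the class of finite sequences $\langle(a_1,\xi_1),\dots,(a_k,\xi_k)\rangle$ with $a_1>\dots>a_k$ in $A_n$ and $\xi_1,\dots,\xi_k$ ordinals. Pairs and sequences are ordered lexicographically, a proper initial segment counting as smaller. We write $c*(a,\xi)$ for the extension of $c$ by $(a,\xi)$. Whenever these sequences belong to $A_{n+1}$,
\begin{equation}\label{window}
c<c*(a,\xi)<c*(a,\xi)*(b,\eta)<c*(a,\xi+1).
\end{equation}
}\end{definition}

\begin{lemma}\label{gentzen}
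For each standard $n$, transfinite induction along $A_n$ is provable for all formulae.
\end{lemma}
\prf This is Gentzen's argument. Assume the assertion for $A_n$ and let $\varphi$ be progressive on $A_{n+1}$. Call $c$ {\em good} if the truth of $\varphi$ below $c$ implies its truth at $c$ and at all extensions of $c$. If all the $c*(b,\xi)$ are good, then so is $c$, by induction on $b\in A_n$ with a side induction on $\xi$. By induction on $a\in A_n$, every sequence ending in a pair $(a,\xi)$ is therefore good. Hence the empty sequence is good. \qed

\begin{definition}{\em
A {\em tree} is a set of nodes with a root, together with a limit ordinal $\ell(t)>\omega$ and a set of {\em moves at $t$} for each node $t$. Put $V_t=V_{\ell(t)}$ and $\kappa_t=|V_t|^+$. A move at $t$ is a sequence $(t_i)_{i<\nu}$ of nodes, called its {\em entries}, with $\mathrm{cf}(\nu)>|V_t|$. The root occurs in no move, and every other node occurs at exactly one place in exactly one move.

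A {\em path} is a sequence $v_0,\dots,v_k$, with $k\ge0$, in which each $v_{i+1}$ is an entry of a move at $v_i$. We then call $v_k$ a {\em descendant} of $v_0$. Every node must be a descendant of the root. For each move $(t_i)_{i<\nu}$ at $t$ we require $\ell(t)<\ell(t_i)$, and $\ell(u)<\ell(t_j)$ whenever $u$ is a descendant of $t_i$ and $i<j$.

An element of $A_n$ is {\em $t$-small} if all ordinals occurring hereditarily in it are below $\kappa_t+\omega$. The tree is {\em $A_n$-ranked} if each node $t$ has a rank $\rho(t)\in A_n$ such that, for every $t$-small $b<\rho(t)$, some move at $t$ has only entries of rank $\ge b$.
}\end{definition}

\begin{lemma}\label{exist}
Let $n$ be standard. For each $a\in A_n$ and each limit $\ell>\omega$ there is an $A_n$-ranked tree whose root $r$ has $\ell(r)=\ell$ and $\rho(r)=a$.
\end{lemma}
\prf Use induction on $a$. The $r$-small $b<a$ form a set. For each such $b$, define a sequence of trees of length $|V_\ell|^+$. At each step take the $<_L$-least $A_n$-ranked tree whose root has rank $b$ and carries the first limit ordinal above $\ell$ and above all values $\ell(t)$ in the earlier trees. This is a $\SP$-recursion. Take disjoint copies of all these trees, and make each sequence of roots a move at a new root $r$. \qed

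\begin{definition}{\em
The {\em front} of a path $v_0,\dots,v_k$ is obtained from the one-term sequence $(v_0)$ by successively replacing $v_i$, for $i<k$, with the whole move containing $v_{i+1}$. A {\em refinement} of a move is obtained by deleting a proper initial segment and replacing each remaining entry by the front of a path starting there. This does not change the cofinality of the length.

A tree $\mathcal T'$ is a {\em thinning} of $\mathcal T$ if it comes with a map $s\mapsto\bar s$ into $\mathcal T$, preserving the root and $\ell$, which sends each move at $s$ to a refinement of a move at $\bar s$.
}\end{definition}

\begin{lemma}[Thinning]\label{thin}
Let $\mathcal T$ be $A_{n+1}$-ranked, with root $r$ of rank $\langle(a_0,\kappa_r+1)\rangle$, where $a_0$ is $r$-small. Let sets $C(t)\subseteq V_t$ be given, with $C(t)\subseteq C(u)$ for all descendants $u$ of $t$. Then $\mathcal T$ has an $A_n$-ranked thinning with root of rank $a_0$, and there are sets $D(s)\subseteq V_s$ for its nodes such that:
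\begin{itemize}
\item[(a)] $C(\bar s)\subseteq D(s)$, with equality if there is no move at $s$;
\item[(b)] $D(u)\cap V_s\subseteq D(s)$ for every entry $u$ of a move at $s$;
\item[(c)] if $x\in D(s)$, then every move at $s$ has cofinally many entries $u$ with $x\in C(\bar u)$.
\end{itemize}
\end{lemma}
\prf For $e\in A_{n+1}$, an {\em $e$-path} is a path all of whose moves have only entries of rank $\ge e$. Let $W_e(t)$ be the union of the sets $C(v)$, where $v$ is the end of an $e$-path starting at $t$. This set decreases as $e$ increases.

Call $(t,c,a)$ {\em admissible} if $c$ and $a$ are $t$-small and $c*(a,\kappa_t)$ is an element of $A_{n+1}$ below $\rho(t)$. The admissible triples form a set. For each of them we make the following choices.

Fix a move $(t_i)_{i<\nu}$ at $t$ whose entries have rank $\ge c*(a,\kappa_t)$. For $\xi<\kappa_t$ put
$$D_\xi=\{x\in V_t\mid x\in W_{c*(a,\xi)}(t_i)\mbox{ for cofinally many }i<\nu\}.$$
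These sets decrease, and $\kappa_t>|V_t|$. So we can fix $\xi$ with $D_\xi=D_{\xi+1}$. Write
$$D(t,c,a)=D_\xi,\qquad c'=c*(a,\xi),\qquad c''=c*(a,\xi+1).$$
As $\mathrm{cf}(\nu)>|V_t|$, there is $i_0<\nu$ such that
\begin{equation}\label{tail}
W_{c'}(t_i)\cap V_t\subseteq D_\xi\quad\mbox{for all }i\ge i_0.
\end{equation}
Since $D_\xi=D_{\xi+1}$, there are pairwise disjoint cofinal sets $I_x\subseteq[i_0,\nu)$, for $x\in D_\xi$, such that $x\in W_{c''}(t_i)$ for all $i\in I_x$. To find them, choose a strictly increasing cofinal sequence of indices by a recursion of length $\mathrm{cf}(\nu)$, attending to each $x$ cofinally often.

For $i\in I_x$, choose a $c''$-path from $t_i$ to a node $v$ with $x\in C(v)$. For the other $i\ge i_0$, take the one-term path. The fronts of these paths form a refinement $(u_j)_j$ of our move. Each $u_j$ has rank $\ge c''$ and is reached by a $c''$-path from some $t_i$ with $i\ge i_0$. By (\ref{window}), the triple $(u_j,c',b)$ is admissible for every $t$-small $b<a$.

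Now generate the new tree from the admissible triple $(r,\langle\rangle,a_0)$, using a new node for each occurrence of a triple. A node $s$ carrying $(t,c,a)$ has $\bar s=t$, rank $a$, and $D(s)=D(t,c,a)$. For each $t$-small $b<a$ it has a move whose entries carry the triples $(u_j,c',b)$. If $j<j'$, then $u_j$ and $u_{j'}$ descend from an earlier and a later entry of one move of $\mathcal T$. So the requirements on $\ell$ are met, and we have an $A_n$-ranked thinning.

Property (c) holds by the choice of the paths. The inclusion in (a) holds because $C(t)\subseteq C(t_i)$ for all $i$. For (b), observe that the move and the paths used to define $D(u_j,c',b)$ involve only entries of rank $\ge c'$. Hence
$$D(u_j,c',b)\subseteq W_{c'}(u_j)\subseteq W_{c'}(t_i)$$
for some $i\ge i_0$, and (\ref{tail}) applies. Finally, shrink $D(s)$ to $C(\bar s)$ at nodes without moves. This preserves (b) and (c). \qed

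\section{A model of Dummett's scheme}
We now label each node $t$ with a set $T(t)$ of sentences over $V_t$, that is, with parameters from $V_t$. Such sentences are coded as elements of $V_t$. Negation and bounded quantifiers are abbreviations. The {\em depth} of a formula is the nesting depth of its connectives and quantifiers. Both implications and sentences $\forall y\,\varphi$ will be called {\em universal}.

\begin{definition}{\em
A node $t$ is a {\em witness} for a sentence $\chi$ over $V_t$ in the following cases:
\begin{itemize}
\item $\chi$ is $\exists y\,\varphi(y)$, and $\varphi(y)\in T(t)$ for some $y\in V_t$;
\item $\chi$ is $\forall y\,\varphi(y)$, and $\varphi(y)\notin T(t)$ for some $y\in V_t$;
\item $\chi$ is $\varphi\to\psi$, with $\varphi\in T(t)$ and $\psi\notin T(t)$.
\end{itemize}
Thus a witness verifies an existential sentence and refutes a universal one. We say that $t$ {\em promises} $\chi$ if every move at $t$ has cofinally many entries that are witnesses for $\chi$. The {\em horizon} $H(t)$ consists of $t$ and all nodes that come later, in the same move, than some node on the path from the root to $t$.

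We call $T$ a {\em $k$-labelling} if it consists of sentences of depth $\le k$ and the following hold for such sentences over $V_t$.
\begin{itemize}
\item[(L1)] $T(u)\cap V_t=T(t)$ for every entry $u$ of a move at $t$.
\item[(L2)] If $(t_i)$ is a move, $u$ is a descendant of $t_i$ and $i<j$, then $T(u)\subseteq T(t_j)$.
\item[(L3)] An atomic sentence is in $T(t)$ iff it is true, $\bot\notin T(t)$, and membership in $T(t)$ commutes with $\wedge$ and $\vee$.
\item[(L4)] Let $\chi$ be existential. If $t$ is a witness for $\chi$, then $\chi\in T(t)$. If $\chi\in T(t)$, then all entries of moves at $t$ are witnesses for $\chi$.
\item[(L5)] Let $\chi$ be universal. If $t$ is a witness for $\chi$, then $\chi\notin T(t)$. If $\chi\notin T(t)$, then some member of $H(t)$ promises $\chi$.
\end{itemize}
}\end{definition}

For a $k$-labelling, witnesses make sense for sentences of depth $\le k+1$. By (L1), all descendants of a witness are witnesses. In particular, a witness for $\chi$ promises $\chi$.

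\begin{lemma}\label{inherit}
A $k$-labelling induces a $k$-labelling $s\mapsto T(\bar s)$ of any thinning.
\end{lemma}
\prf Entries of a refinement descend from entries of the original move. Any two of them descend from two entries of one old move, in the same order. This gives (L1)--(L4) and the first half of (L5). It also shows that $s$ promises whatever $\bar s$ promises.

Let $\chi\notin T(\bar s)$ be universal, and let $u\in H(\bar s)$ promise $\chi$. If $u=\bar s$ we are done. Otherwise $u$ is a later entry in a move on the old path to $\bar s$. That move was used in forming the refinement $(\bar s_j)_j$ belonging to a move $(s_j)_j$ on the new path to $s$. Let $s_i$ be the entry on this new path. There are two possibilities. If $u$ remains in the refinement, then $u=\bar s_j$ for some $j>i$, and $s_j$ promises $\chi$. If $u$ was replaced by a move at $u$, then that move contains a witness for $\chi$, from which some $\bar s_j$ with $j>i$ descends. Again $s_j$ promises $\chi$. In both cases $s_j\in H(s)$. \qed

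\begin{lemma}\label{step}
Let $\mathcal T$ be ranked as in Lemma \ref{thin} and have a $k$-labelling. Then it has an $A_n$-ranked thinning, with root of rank $a_0$, which has a $(k+1)$-labelling.
\end{lemma}
\prf Let $C(t)$ be the set of sentences of depth $k+1$ for which $t$ is a witness. Apply Lemmas \ref{thin} and \ref{inherit}, and write $C(s)$ for $C(\bar s)$.

Consider a move at a node $s$ of the new tree. By (c) and (L2), each existential $\chi\in D(s)$ lies in $C(u)$ for all sufficiently late entries $u$. The cofinality of the move exceeds $|V_s|$, so a single final segment works for all such $\chi$. Cut every move down to such a final segment, discarding the subtrees of the deleted entries. This is a further thinning, and it preserves the ranks and (a)--(c).

For $\chi$ of depth $k+1$ over $V_s$, define membership in $T(s)$ as follows. For conjunctions and disjunctions use (L3); then (L1) and (L2) are inherited. Otherwise put
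$$\chi\in T(s)\;\Leftrightarrow\;\begin{cases}\chi\in D(s)&\mbox{if $\chi$ is existential,}\\ \chi\notin D(u)\mbox{ for all }u\in H(s)&\mbox{if $\chi$ is universal.}\end{cases}$$
Let $(s_i)$ be a move at $s$.

Suppose $\chi$ is existential. Then (L4) follows from (a) and the choice of final segments, and (L1) follows from these together with (b). For (L2), let $u$ descend from $s_i$, let $i<j$, and let $\chi\in D(u)$. By (a) and (c), some descendant of $u$ is a witness for $\chi$. By (L2) for depth $k$, so is $s_j$. Hence $\chi\in D(s_j)$.

Suppose $\chi$ is universal. Then (L5) follows from (a) and (c). Condition (L2) holds because $H(s_j)\subseteq H(u)$ whenever $u$ descends from $s_i$ and $i<j$. For (L1), note that
$$H(s_i)=(H(s)\setminus\{s\})\cup\{s_j\mid j\ge i\}.$$
By (a)--(c), a sentence over $V_s$ lies in $D(s)$ iff it lies in $D(s_j)$ for some $j\ge i$. \qed

\begin{theorem}\label{upperLC}
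Every arithmetical theorem of $\CZF+\LC+\REM+\RDC+\AC$ is provable in $\KPL$.
\end{theorem}
\prf Fix a derivation, in the intuitionistic sequent calculus, of the sentence from finitely many closed axioms, using Powerset in place of Subset Collection. Let $N$ bound the depths of its formulae, and let $m$ be a large number.

Let $\kappa=|V_{\omega+\omega}|^+$, $a_0=m$ and $a_{n+1}=\langle(a_n,\kappa+1)\rangle$. Lemma \ref{exist} gives an $A_N$-ranked tree whose root $r$ has $\ell(r)=\omega+\omega$ and rank $a_N$. The true atomic sentences form a $0$-labelling. After $N$ applications of Lemma \ref{step} we have an $\omega$-ranked tree with root of rank $m$ and an $N$-labelling.

Give the root {\em height} $m$. At each node of height $h>0$, select one move whose entries have rank $\ge h-1$, and give these entries height $h-1$. Let $S$ be the set of nodes that receive a height. Write $s\Vdash\varphi$ for $\varphi\in T(s)$; this relation is a set. Write $s\sqsubseteq t$ if $V_s\subseteq V_t$ and $T(s)\subseteq T(t)$. Since $S$ uses only one move at each node, (L1) and (L2) make any two nodes of $S$ comparable under $\sqsubseteq$.

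For $s\in S$, the members of $H(s)$ lie in $S$, are $\sqsupseteq s$, and have at least the height of $s$. So (L5) gives:
\begin{itemize}
\item[$(*)$] If $s\in S$ has height $h>0$ and does not force the universal sentence $\chi$ over $V_s$, then $\chi$ has a witness $t\sqsupseteq s$ in $S$ of height $\ge h-1$.
\end{itemize}

{\em Logic.} Suppose the sequent $\Phi\Rightarrow\psi$ has a subderivation of height $h$. Then every node $s$ of height $\ge h$ that forces $\Phi$, under an assignment in $V_s$, forces $\psi$. This follows by induction on $h$. For the right rules of $\to$ and $\forall$, a witness supplied by $(*)$ would contradict the induction hypothesis. For the left rule of $\exists$, pass by (L4) to an entry of the selected move, apply the induction hypothesis there, and return to $s$ by (L1). The other rules, including cut, are checked at $s$ itself.

It remains to show that the root forces the axioms. Each argument below loses a bounded amount of height, the bound depending only on the formula concerned. We take $m$ large enough for all of them, and let $t$ range over nodes of sufficient height. By $(*)$, it suffices to check each axiom at such $t$, with parameters from $V_t$. For an implication it suffices to check that $t$ forces the conclusion if it forces the hypothesis.

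{\em Linearity.} If $t$ forced neither $\varphi\to\psi$ nor $\psi\to\varphi$, then $(*)$ would give two incomparable nodes.

{\em Bounded quantifiers.} For arbitrary $\varphi$ and $a\in V_t$,
\begin{equation}\label{bq}
\begin{array}{lcl}
t\Vdash\forall x\in a\,\varphi(x)&\Leftrightarrow&t\Vdash\varphi(x)\mbox{ for all }x\in a,\\
t\Vdash\exists x\in a\,\varphi(x)&\Leftrightarrow&t\Vdash\varphi(x)\mbox{ for some }x\in a.
\end{array}
\end{equation}
For the first equivalence, if $t$ does not force the left side, two uses of $(*)$ give $u\sqsupseteq t$ and $x\in a$ with $u\nVdash\varphi(x)$, whence $t\nVdash\varphi(x)$. For the second, an element $x\in a$ supplied by (L4) already belongs to $V_t$, so (L1) applies. The other directions are immediate.

By induction, using $(*)$ for implications, a bounded sentence is forced iff it is true. Hence $\REM$, Extensionality and the equality axioms are forced. So are Pairing, Union, Infinity, Powerset, Bounded Separation and $\AC$. Each of these has the form $\forall\vec x\,\exists y\,\forall z\,\theta$ with $\theta$ bounded, and for $\vec x\in V_t$ there is $y\in V_t$ for which $\forall z\,\theta$ is true.

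{\em Set Induction.} Suppose $t$ forces that $\varphi$ is progressive but does not force $\forall x\,\varphi(x)$. By $(*)$ there are $u\sqsupseteq t$ and $x\in V_u$ with $u\nVdash\varphi(x)$. Choose $x$ to be $\in$-minimal. By (\ref{bq}), $u\Vdash\forall y\in x\,\varphi(y)$. So $u\Vdash\varphi(x)$, a contradiction.

{\em Strong Collection.} Suppose $t\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$, and let $(t_i)$ be the selected move at $t$. By (L4), for every $x\in a$ there is $y\in V_{t_0}$ with $t_0\Vdash\varphi(x,y)$. The set
$$b=\{y\in V_{t_0}\mid\exists x\in a\;\,t_0\Vdash\varphi(x,y)\}$$
belongs to $V_{t_1}$. By (L2) and (\ref{bq}), $t_1$ forces $\forall x\in a\,\exists y\in b\,\varphi\wedge\forall y\in b\,\exists x\in a\,\varphi$. So $t_1$ forces the conclusion of the axiom, and by (L1) so does $t$.

{\em Dependent choice.} Suppose $t$ forces the hypotheses of $\RDC$, and let $(t_i)$ be as before. Its length has uncountable cofinality. If $x\in V_{t_n}$ and $t_n\Vdash\varphi(x)$, then by (L4) and (L2) there is $y\in V_{t_{n+1}}$ with $t_{n+1}\Vdash\varphi(y)\wedge\psi(x,y)$. Starting from $a$ and choosing $<_L$-least successors, we obtain a function $f\in V_{t_{\omega+1}}$. By (L2) and (\ref{bq}), $t_{\omega+1}$ forces that $f$ is as required. By (L1), $t$ forces the conclusion.

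The root therefore forces the given arithmetical sentence. Being bounded in the parameter $(\omega,+,\cdot)$, this sentence is true. \qed

\section{Realizability by ordinal bounds}
By Lemma \ref{TI}, the cardinals used above cannot be avoided for $\LC$. For $\KC$ they can. We use realizers that bound the rank of an existential witness and do not say which side of a disjunction holds. The idea is related to bounded modified realizability \cite{FN} and to realizability with sets of witnesses \cite{pow}. We work in $\KPP+\AC$.

Types are built from the type $o$ of ordinals by $\to$ and $\times$. Terms are typed $\lambda$-terms with pairs and projections $t_0,t_1$. There are constants for all ordinals, for successor and binary maximum, and
$$\sup:(o\to o)\to o\to o,\qquad R_\sigma:(o\to\sigma\to\sigma)\to o\to\sigma.$$
We extend $\max$ and $\sup$ pointwise to all types. Closed terms of type $o$ are evaluated by head reduction, with the additional rule
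$$R\,f\,u\;\rhd\;f\,u\,(\sup\,(R\,f)\,u).$$
Ordinal constants, successor and maximum have their usual meaning, and the value $|\sup f\,u|$ is $\sup_{\beta<|u|}|f\,\beta|$. The relation $|t|=\alpha$ is single-valued and is $\Sigma_1$, being witnessed by a computation tree with ordinal ranks.

Fix a derivation, and a finite stock of types sufficient for the terms below and their reducts. Only terms using these types are considered.

\begin{lemma}\label{total}
Every closed term of type $o$ has a value. There is a limit ordinal $\delta>\omega$ such that every such term with constants below $\delta$ has value below $\delta$.
\end{lemma}
\prf Use Tait's computability predicates, one formula for each type. A closed term is computable at type $o$ if it has a value, at a product type if its projections are computable, and at a function type if it takes computable terms to computable terms. The constant $\sup$ is computable by $\Sigma$-Collection. For computable $f$ and $u$, the term $R\,f\,u$ is computable by induction on $|u|$, again using $\Sigma$-Collection. Induction on terms now shows that all closed terms are computable. To obtain $\delta$, start from $\omega+1$ and close under values $\omega$ times. \qed

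From now on, $r,s,t,u$ range over the set of closed terms with constants below $\delta$, and formulae have parameters in $V_\delta$. Order terms by their values at type $o$ and pointwise at the other types. A term and its head reduct are equivalent in this preorder.

\begin{definition}{\em
For $t$ of the appropriate type, which is $o$ for atomic formulae, define
$$\begin{array}{lcl}
t\Vdash\theta&\mbox{iff}&\theta\mbox{ is true, for atomic $\theta$ including $\bot$},\\
t\Vdash\varphi\wedge\psi&\mbox{iff}&t_0\Vdash\varphi\mbox{ and }t_1\Vdash\psi,\\
t\Vdash\varphi\vee\psi&\mbox{iff}&t_0\Vdash\varphi\mbox{ or }t_1\Vdash\psi,\\
t\Vdash\varphi\to\psi&\mbox{iff}&t\,r\Vdash\psi\mbox{ for all }r\Vdash\varphi,\\
t\Vdash\forall x\,\varphi(x)&\mbox{iff}&t\,u\Vdash\varphi(x)\mbox{ for all $u$ and all }x\in V_{|u|},\\
t\Vdash\exists x\,\varphi(x)&\mbox{iff}&t_1\Vdash\varphi(x)\mbox{ for some }x\in V_{|t_0|}.
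\end{array}$$
}\end{definition}

For each formula this relation is a set. By induction on formulae, it is upward closed in $t$.

\begin{theorem}\label{upperKC}
Every arithmetical theorem of $\CZF+\KC+\REM+\RDC+\AC$ is provable in $\KPP$.
\end{theorem}
\prf For each sequent $\Phi\Rightarrow\psi$ of the derivation one constructs a term $t$ such that $t\,u\,\vec r\Vdash\psi$ whenever the parameters lie in $V_{|u|}$ and $\vec r$ realizes $\Phi$. The construction is that of modified realizability, except that disjunction elimination takes the maximum of the results of its two cases. Upward closure justifies this.

If $\varphi$ has no realizer, then every term of the right type realizes $\neg\varphi$. Otherwise every such term realizes $\neg\neg\varphi$. So weak excluded middle is realized uniformly in its parameters.

If $r\Vdash\varphi(x)$ for all $x\in a$, then $\lambda v\lambda w.r\Vdash\forall x\in a\,\varphi$. If $r\Vdash\varphi(x)$ for some $x\in a$, and $a\in V_{|u|}$, then $\langle u,\langle0,r\rangle\rangle\Vdash\exists x\in a\,\varphi$. A simultaneous induction on bounded formulae $\theta$ now shows that realized instances are true, and that there is a term $c_\theta$ such that $c_\theta\,u$ realizes all true instances with parameters in $V_{|u|}$. This takes care of $\REM$, equality and Extensionality. It also covers Pairing, Union, Infinity, Powerset, Bounded Separation and $\AC$, whose witnesses lie in $V_{\max(|u|,\omega)+k}$ for a fixed finite $k$.

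{\em Strong Collection.} Let $t\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$ with $a\in V_{|u|}$, and put $s=t\,u\,0$. For every $x\in a$ there is $y\in V_{|s_0|}$ with $s_1\Vdash\varphi(x,y)$. The set $\{y\in V_{|s_0|}\mid\exists x\in a\;s_1\Vdash\varphi(x,y)\}$ lies in $V_{|s_0|+1}$. With this witness, the preceding paragraph gives a realizer of the conclusion in terms of $u$ and $s$.

{\em Set Induction.} Let $t$ realize that $\varphi$ is progressive, and put $f=\lambda u\lambda r.\,t\,u\,(\lambda v\lambda w.r)$. Then $R\,f\,u\Vdash\varphi(x)$ for all $x\in V_{|u|}$, by induction on $|u|$. Indeed, the elements $y$ of $x$ lie in some $V_\beta$ with $\beta<|u|$, so $\sup\,(R\,f)\,u$ realizes every $\varphi(y)$.

{\em Dependent choice.} Let $t\Vdash\forall x[\varphi(x)\to\exists y(\varphi(y)\wedge\psi(x,y))]$ and $r\Vdash\varphi(a)$, with $a\in V_{|u|}$. Put
$$f=\lambda v\lambda s.\;t\,(\max(u,s_0))\,(\max(r,(s_1)_0)),\qquad s^\alpha=\sup\,(R\,f)\,\alpha.$$
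Starting with $x_0=a$, use $\AC$ to choose successively $x_{n+1}\in V_{|s^{n+1}_0|}$ with $s^{n+1}_1\Vdash\varphi(x_{n+1})\wedge\psi(x_n,x_{n+1})$. This is possible because $s^{n+1}\ge f\,n\,s^n$. Since $s^\omega\ge s^n$ for all $n$, the terms $u,r,s^\omega$ provide a rank bound for the sequence and a realizer of the conclusion.

So the given arithmetical sentence is realized, and hence true. Theorem \ref{choice} removes the use of $\AC$. \qed

\noindent{\bf Proof of Theorem \ref{main}: } Part (i) follows from Lemma \ref{hosoi} and Theorem \ref{depth}, since $T$ is contained in $\mathbf{ZFC}$, which is arithmetically conservative over $\ZF$. Part (ii) follows from Theorems \ref{upperLC} and \ref{lower}, and part (iii) from Theorems \ref{upperKC} and \ref{lower}. \qed

\begin{remark}{\em
The criterion for reaching the strength of $\ZF$ applies to every intermediate logic. Below $\ZF$, our lower bounds use only the disjunction-free formulae of $\Lambda$. For a logic such as that of Kreisel and Putnam, whose disjunction-free fragment is intuitionistic, Theorem \ref{main} gives only an upper bound, and we have not determined the exact strength.
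}\end{remark}

\end{document}
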